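\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newenvironment{Theorem}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{theorem}}{\end{theorem}\end{mdframed}}
\newenvironment{tbox}{\begin{mdframed}}{\end{mdframed}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lst}{\mathrm{List}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Decode}{\textnormal{\textsf{Decode}}}
\newcommand{\Pclass}{\mathsf{P}}
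\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\polyL}{\mathsf{polyL}}

\title{Greedy List Coloring Is Inherently Sequential\\ in Every Vertex Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithms for maximal independent set and for coloring are both $\Pclass$-complete when the order of the vertices is part of the input. For independent sets, the hardness disappears once the order may be chosen freely: Karp and Wigderson [JACM'85] showed that \emph{some} output of the greedy algorithm can be found in $\NC$. No such result is known for coloring. The known parallel algorithms that return a greedy coloring have polynomial depth in the worst case, while the known hardness proofs depend on fixing the order.

\medskip

We show that for list coloring no choice of order helps. Unless every problem in $\Pclass$ can be solved in polylogarithmic space, no $\NC$ algorithm finds a $(\deg+1)$-list coloring in which each vertex has the smallest color of its list that its neighbors do not use. The proof is a reduction of quasi-polynomial size with an extreme gap: either the greedy algorithm gives a small color to \emph{every vertex in every order}, or no proper coloring gives small colors to more than a vanishing fraction of the vertices. The hardness persists without lists if a single clique has to be colored first. It therefore applies to largest-log-degree-first coloring under every tie-breaking rule.
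\end{abstract}

\section{Introduction}

The greedy coloring algorithm visits the vertices of a graph one at a time, and gives each the smallest admissible color that no neighbor has taken. In the \emph{list} version, each vertex $v$ has its own list of at least $\deg(v)+1$ admissible colors. This is the problem that remains whenever part of a graph has already been colored. The algorithm succeeds in every order, and its possible outputs are exactly the proper colorings in which no vertex can move to a smaller color of its list. We call these \emph{greedy colorings}. When all positive integers are admissible, they are also known as first-fit or Grundy colorings.

Algorithms of this kind have been test cases for the limits of parallelism since the 1980s. Valiant~\cite{Val82} suggested maximal independent set (MIS) as a problem that might have no fast parallel algorithm, and Cook~\cite{Cook85} proved that computing the greedy MIS for a given order is $\Pclass$-complete. Karp and Wigderson~\cite{KW85} showed that the difficulty lies entirely in the given order, as some MIS can be found in $\NC$. Simpler algorithms followed~\cite{Luby86,ABI86}, and Blelloch, Fineman, and Shun~\cite{BFS12} later proved that the greedy MIS algorithm itself has polylogarithmic depth for almost all orders.

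For coloring, only half of this picture is known. Greedy coloring in a given order is $\Pclass$-complete~\cite{Luby86,GHR95}. A proper $(\deg+1)$-list coloring can be found in $\NC$ by a reduction to MIS~\cite{Luby86}, but it need not be greedy. One can obtain a greedy coloring from $\Delta+1$ successive MIS computations, where $\Delta$ is the maximum degree. Another approach, due to Jones and Plassmann~\cite{JP93}, fixes an order and colors each vertex as soon as its earlier neighbors are colored. Hasenplaugh, Kaler, Schardl, and Leiserson~\cite{HKSL14} introduced coarse orders for this purpose, such as \emph{largest-log-degree-first}, which sorts by $\lceil\log\deg(v)\rceil$ and uses the freedom within each class to gain parallelism. Besta et al.~\cite{Besta20} obtained depth nearly linear in the degeneracy. All of these bounds are polynomial in the worst case.

Distributed computing gives a reason to hope for more. Greedy coloring has locality one in the SLOCAL model of Ghaffari, Kuhn, and Maus~\cite{GKM17}. Network decompositions~\cite{LS93,RG20} therefore solve it, with or without lists, in polylogarithmically many rounds of the LOCAL model (see Gavoille et al.~\cite{GKKKN09} for lower bounds). These algorithms, however, run the sequential algorithm inside each cluster at no cost. In the other direction, Karp, Upfal, and Wigderson~\cite{KUW88} proved that finding a maximal set in an independence system can take polynomially many rounds, although the greedy algorithm works in every order. Their bound is for systems given by an oracle, and does not apply to an explicitly given graph.

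To our knowledge, the coloring counterpart of Valiant's question has thus remained open.

\begin{question}\label{q:main}
Can a greedy list coloring be found in polylogarithmic parallel time if the algorithm is free to choose the order of the vertices?
\end{question}

\subsection{Our contribution}

We answer Question~\ref{q:main} in the negative, assuming that $\Pclass$ is not contained in $\polyL$, the class of problems solvable in polylogarithmic space. The answer follows from an unconditional gap reduction.

\begin{Theorem}\label{thm:lists}
Given a Boolean circuit of size $n$ together with its input, one can construct in deterministic space $\polylog n$ a graph, a list of at least $\deg(v)+1$ colors for each vertex $v$, and an integer $K$, such that:
\begin{enumerate}[label=(\roman*)]
\item if the circuit outputs $1$, then every greedy coloring uses only colors that are at most $K$;
\item if the circuit outputs $0$, then in every proper list coloring, at most a $1/n$ fraction of the vertices have a color that is at most $K$.
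\end{enumerate}
\end{Theorem}

The lists can be traded for one bit of priority per vertex.

\begin{Theorem}\label{thm:clique}
Given a Boolean circuit of size $n$ together with its input, one can construct in deterministic space $\polylog n$ a graph with a distinguished clique of some size $K$, such that the following holds for first-fit coloring in every order that starts with the vertices of the clique:
\begin{enumerate}[label=(\roman*)]
\item if the circuit outputs $1$, then at least a $1-1/n$ fraction of the other vertices get a color that is at most $K$;
\item if the circuit outputs $0$, then at most a $1/n$ fraction of them do.
\end{enumerate}
Moreover, every clique vertex has at least twice the degree of every other vertex.
\end{Theorem}

\begin{corollary}\label{cor:main}
Consider the problem of finding any greedy list coloring, or the problem of finding the first-fit coloring of any largest-log-degree-first order. Each can be solved in polylogarithmic space if and only if $\Pclass\subseteq\polyL$. In particular, neither is in $\NC$ unless $\Pclass\subseteq\polyL$. Neither is in $\RNC$ unless every language in $\Pclass$ has formulas of quasi-polynomial size.
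\end{corollary}

The difficulty is that any vertex may come first and take its smallest color, so the usual gadgets that force one color per gate are unavailable. We rely on a single constraint that holds in every order: if all competitors of $v$ for a color $\kappa$ end up with colors below $\kappa$, then $v$ ends up with a color that is at most $\kappa$. Our vertices carry random claims about a probabilistically checkable proof (PCP) of the first $t$ steps of the circuit. A vertex with a true claim about step $t+1$ has a color for which it competes only with vertices that have true claims about step $t$. This forces the computation forward. An adversarial order can also give small colors to vertices whose claims are false. But each color class is an independent set, and we show that independent sets of such vertices are too small to matter.

The proof has three parts. We first define a \emph{cascade}, in which every color has its own graph, and convert cascades into coloring instances (Sections~\ref{sec:lists} and~\ref{sec:clique}). We then give a PCP that can be updated locally from one step to the next (Section~\ref{sec:pcp}). It is assembled from standard components~\cite{LFKN92,BFL91,RS96}, in the spirit of the incremental PCPs of Naor, Paneth, and Rothblum~\cite{NPR19}. The main part turns this PCP into a cascade (Section~\ref{sec:cascade}). Bounding independent sets through the soundness of a PCP goes back to Feige et al.~\cite{FGLSS96}. The new requirement here is that the \emph{neighbors} of the true vertices be few, and be forced in their turn. The analysis uses the idea of Sudan, Trevisan, and Vadhan~\cite{STV01} of selecting a polynomial from a short list by its value at one random point.

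The results have two limitations. The instances have size $2^{\polylog n}$, so we do not obtain $\Pclass$-completeness under logspace reductions. We also leave open the case with no lists and no constraint at all on the order.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $[k]=\{1,\dots,k\}$, and $\log$ has base two. The \emph{density} of a subset of a finite set is the fraction of elements that it contains. Graphs to be colored are simple, but auxiliary graphs may have loops. A vertex with a loop is its own neighbor and belongs to no independent set. For a graph $H$, we write $N_H(x)$ for the neighborhood of $x$, $\alpha(H)$ for the independence number, and $H-D$ for the result of deleting the vertex set $D$. We always assume that $n$ exceeds a suitable absolute constant. Algorithms with polylogarithmic work space may have outputs of quasi-polynomial length, and they are closed under composition.

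\paragraph{Greedy colorings.} A proper list coloring is \emph{greedy} if, for every vertex $v$, each color in the list of $v$ that is smaller than the color of $v$ appears on a neighbor of $v$. Every output of the greedy algorithm has this property. Conversely, the algorithm reproduces such a coloring when the vertices are sorted by color.

\subsection{A Normal Form for Circuits}\label{sec:normal}

Evaluating a circuit on a given input is $\Pclass$-complete~\cite{Lad75}. We describe a circuit and its input by a number $n=2^{m+1}$ of \emph{wires} and a nonnegative integer $\src(e)$ for each $2\le e<n$, with $2\,\src(e)+1<e$. The values of the wires are
\[
w_0=w_1=0,\qquad w_e=1-w_{2\,\src(e)}\cdot w_{2\,\src(e)+1}\quad(2\le e<n),
\]
and the output is $w_{n-1}$.

To reach this form, use NAND gates numbered in topological order. Let gate $i$ read wires $2i$ and $2i+1$, and let $\src(e)$ be the gate that feeds wire $e$. Gate $0$ supplies the constant $1$. Gate $1$, fed twice by gate $0$, supplies the constant $0$. Finally, append wires fed by the output gate until their number is a large enough power of two. The resulting $n$ is at least the original size and within a constant factor of it, so it suffices to prove our theorems for this form.

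\subsection{Low-Degree Polynomials}

All fields have prime order, and degree means total degree. A nonzero polynomial of degree at most $d$ over $\F$ vanishes at a random point with probability at most $d/|\F|$. We use the following low-degree test.

\begin{lemma}[Rubinfeld and Sudan~\cite{RS96}]\label{lem:rs}
Let $|\F|>2d+2$ and $f:\F^\nu\to\F$. Consider the equation
\begin{equation}\label{eq:rs}
f(p)=\sum_{i=1}^{d+1}(-1)^{i+1}\binom{d+1}{i}f(p+ip').
\end{equation}
If $f$ is a polynomial of degree at most $d$, then~\eqref{eq:rs} holds for all $p,p'\in\F^\nu$. If~\eqref{eq:rs} fails with probability $\delta\le\frac{1}{2(d+2)^2}$ for uniform $p,p'$, then $f$ differs from some polynomial of degree at most $d$ on at most a $2\delta$ fraction of the points.
\end{lemma}

We also need a standard list-recovery bound.

\begin{lemma}\label{lem:johnson}
Let $L$ be a positive integer with $|\F|>16Ld$. For each $s\in\F$, let $J_s\subseteq\F$ have size at most $2L$. Then fewer than $8L$ univariate polynomials $\varphi$ of degree at most $d$ satisfy $\varphi(s)\in J_s$ for at least half of the $s\in\F$.
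\end{lemma}
\begin{proof}
There are at most $2L|\F|$ pairs $(s,a)$ with $a\in J_s$. Each such polynomial passes through at least $|\F|/2$ of them, and two polynomials share at most $d$. So $8L$ polynomials would cover at least $4L|\F|-32L^2d>2L|\F|$ pairs.
\end{proof}

\subsection{Sampling and Counting}

The values of a uniformly random univariate polynomial of degree less than $r$ at distinct points are uniform and $r$-wise independent. Such samples rarely miss a large set.

\begin{lemma}\label{lem:hit}
Take $N$ uniform samples from a finite set, and let $M$ be a subset of density $\delta>0$.
\begin{enumerate}[label=(\roman*)]
\item If the samples are pairwise independent, then all of them miss $M$ with probability at most $1/(\delta N)$.
\item If they are $r$-wise independent for an even $r\ge8$, and $\delta N\ge8r$, then all of them miss $M$ with probability at most $2^{-r}$.
\end{enumerate}
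\end{lemma}
\begin{proof}
The number $Z$ of samples in $M$ has mean $\mu=\delta N$. Part (i) is Chebyshev's inequality. For part (ii), Bellare and Rompel~\cite{BR94} prove that a sum of $r$-wise independent variables in $[0,1]$, with $r\ge4$ even, satisfies $\Pr[|Z-\mu|\ge a]\le8((r\mu+r^2)/a^2)^{r/2}$. With $a=\mu\ge8r$, this is at most $8(3/8)^r\le2^{-r}$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $B$ be a finite set, and let each $b\in B$ have a set $M_b$ of size at most $L$. Suppose that $b'\in M_b$ or $b\in M_{b'}$ for all $b,b'\in B$, equal or not. Then $|B|\le2L$.
\end{lemma}
\begin{proof}
Counting ordered pairs gives $|B|^2\le2\sum_{b\in B}|M_b|\le2L|B|$.
\end{proof}

\section{Warmup: From Cascades to List Coloring}\label{sec:lists}

It is easier to design an instance if each color may have its own graph. We begin by describing what we need from these graphs, and by merging them into one. For the rest of the paper,
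\[
S:=2n-1,\qquad\eta:=n^{-4}.
\]

\begin{definition}\label{def:cascade}
A \emph{cascade} consists of nonempty families $\HH_1,\dots,\HH_S$ of graphs, called \emph{stages}, on a common vertex set $X$. Loops are allowed, and the total size is at most $2^{\polylog n}$. There must exist sets $D_0=\emptyset,D_1,\dots,D_S\subseteq X$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item \emph{Forcing:} for all $\tau\in[S]$ and $x\in D_\tau$, some $H\in\HH_\tau$ has $N_H(x)\subseteq D_{\tau-1}$.
\item \emph{Soundness:} $\sum_{H\in\HH_\tau}\alpha(H-D_\tau)\le\eta|X|$ for all $\tau\in[S]$.
\item \emph{Sparsity:} $|D_\tau|\le\eta|X|$ for all $\tau<S$.
\end{enumerate}
The cascade has \emph{value $1$} if these hold with $D_S=X$, and \emph{value $0$} if they hold with $D_S=\emptyset$.
\end{definition}

The sets $D_\tau$ are used only in the analysis. An algorithm that is given a cascade sees just the graphs.

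\begin{theorem}\label{thm:tolists}
Given a cascade of value $0$ or $1$, one can construct in space $\polylog n$ an instance as in Theorem~\ref{thm:lists}, with the value of the cascade in place of the output of the circuit.
\end{theorem}

\subsection*{The Construction}

List the graphs of the cascade as $H_1,\dots,H_k$, stage by stage. Fix a prime $Q$ with $k/\eta\le Q\le2k/\eta$, and view $[k]$ as a subset of $\F_Q$.

\begin{tbox}
\textbf{The graph $G=(V,E)$ and its main colors.}
\begin{enumerate}
\item The vertices are the pairs $(x,f)$, where $x\in X$ and $f:\F_Q\to\F_Q$ is an affine function. We say that $(x,f)$ lies \emph{over} $x$. Thus $|V|=Q^2|X|$.
\item The \emph{main colors} are the pairs in $\CC:=[k]\times\F_Q$, ordered lexicographically. The stage of $(c,a)$ is the stage of $H_c$.
\item $\lst(x,f):=\{(c,f(c)):c\in[k]\}$.
\item Vertices $(x,f)$ and $(y,f')$ are adjacent if $f\ne f'$ and, for some $c\in[k]$, we have $f(c)=f'(c)$ and $y\in N_{H_c}(x)$.
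\end{enumerate}
\end{tbox}

The next two lemmas transfer the properties of the cascade to $G$.

\begin{lemma}\label{lem:force}
Let $v$ lie over $D_\tau$. Then $\lst(v)$ contains a color $\kappa$ of stage $\tau$ such that every neighbor $v'$ of $v$ with $\kappa\in\lst(v')$ lies over $D_{\tau-1}$.
\end{lemma}
\begin{proof}
Let $v=(x,f)$. Choose $H_c\in\HH_\tau$ with $N_{H_c}(x)\subseteq D_{\tau-1}$, and let $\kappa=(c,f(c))$. If a neighbor $(y,f')$ has $\kappa$ in its list, then $f'(c)=f(c)$. Distinct affine functions agree in at most one point, so the edge comes from $H_c$. Hence $y\in D_{\tau-1}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that the cascade has value $0$, and let $R\ge1$. For each $\kappa\in\CC$, choose $R$ independent sets of $G$ among the vertices with $\kappa$ in their list. The union of all these sets has density at most $4R/n^3$ in $V$.
\end{lemma}
\begin{proof}
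Let $U$ be one of the sets chosen for a color $(c,a)$ of stage $\tau$. At most $Q$ vertices of $U$ lie over any $x$. Let $I$ be the set of all $x\notin D_\tau$ with at least two vertices of $U$ over them. For any $x,y\in I$, equal or not, there are $(x,f),(y,f')\in U$ with $f\ne f'$. These vertices are nonadjacent and $f(c)=f'(c)=a$, so $y\notin N_{H_c}(x)$. Thus $I$ is independent in $H_c-D_\tau$, and at most $|X|+Q\cdot\alpha(H_c-D_\tau)$ vertices of $U$ lie over $X\setminus D_\tau$.

By soundness, the sum of this bound over all chosen sets is at most
\[
R\bigl(kQ|X|+Q^2S\eta|X|\bigr)\le R(S+1)\eta|V|=2nR\eta|V|.
\]
Every other vertex of the union lies over some $D_\tau$. By sparsity and $D_S=\emptyset$, there are at most $2n\eta|V|$ such vertices. The total density is at most $4nR\eta=4R/n^3$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:tolists}}

Let $K:=|\CC|$ and identify the main colors, in order, with $[K]$. Add the colors $K+1,\dots,K+|V|$ to every list, so that each list is longer than the degree of its vertex. Names of vertices and colors have $\polylog n$ bits, and the instance can be written in space $\polylog n$.

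Suppose that the value is $1$, and fix a greedy coloring. We show by induction on $\tau$ that every vertex over $D_\tau$ has a main color of stage at most $\tau$. This is vacuous for $\tau=0$. Let $v$ lie over $D_\tau$, and take $\kappa$ from Lemma~\ref{lem:force}. If the color of $v$ were larger than $\kappa$, some neighbor would have color $\kappa$. That neighbor would lie over $D_{\tau-1}$, contrary to the induction hypothesis. This completes the induction. As $D_S=X$, all colors are at most $K$.

If the value is $0$, apply Lemma~\ref{lem:cover} with $R=1$ to the classes of the main colors. They contain at most a $4/n^3\le1/n$ fraction of the vertices. \qed

\section{An Improved Reduction: One Clique Instead of Lists}\label{sec:clique}

Lists can be simulated by a precolored clique. Here the order inside the clique is arbitrary, so the colors may be permuted and the stages scrambled. We use many copies of $G$, each attached to the clique in a different way, so that no permutation scrambles more than a few of them.

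\begin{theorem}\label{thm:toclique}
Given a cascade of value $0$ or $1$, one can construct in space $\polylog n$ an instance as in Theorem~\ref{thm:clique}, with the value of the cascade in place of the output of the circuit.
\end{theorem}

\subsection*{The Construction}

Take $G=(V,E)$, $\CC$, and the lists $\lst(v)\subseteq\CC$ of main colors from Section~\ref{sec:lists}. Let $r_0\ge8$ be the least even integer with $2^{r_0}\ge2n|\CC|$, and let $R:=16Sr_0$. In this section, $K$ is a prime with $(|\CC|R)^2\le K\le2(|\CC|R)^2$. We identify the pairs in $\CC\times[R]$ with distinct elements of $\F_K$.

Let $\mathcal{P}$ be the set of polynomials over $\F_K$ of degree less than $r_0$ that are injective on $\CC\times[R]$. A random polynomial of degree less than $r_0$ fails to be injective there with probability at most $\binom{|\CC|R}{2}/K\le1/2$. So $|\mathcal{P}|\ge K^{r_0}/2$.

\begin{tbox}
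\textbf{The graph $G'$.}
\begin{enumerate}
\item Take a clique with vertex set $\F_K$, and a disjoint copy $G_\pi$ of $G$ for each $\pi\in\mathcal{P}$.
\item Join each vertex $v$ of $G_\pi$ to all clique vertices except the vertices $\pi(\kappa,i)$ with $\kappa\in\lst(v)$ and $i\in[R]$.
\end{enumerate}
\end{tbox}

Fix any order that starts with the clique, and consider its first-fit coloring. The clique receives the colors $1,\dots,K$. Split $[K]$ into $S$ consecutive \emph{blocks}, each of size at least $K/(2S)$. Call $\pi$ \emph{good} if, for every $\tau$ and every $\kappa\in\CC$ of stage $\tau$, some clique vertex $\pi(\kappa,i)$ has its color in block $\tau$.

\begin{lemma}\label{lem:good}
All but a $1/n$ fraction of the polynomials in $\mathcal{P}$ are good.
\end{lemma}
\begin{proof}
The clique vertices colored from a given block have density at least $1/(2S)$ in $\F_K$, and $R/(2S)=8r_0$. By Lemma~\ref{lem:hit}(ii) and a union bound, a random polynomial of degree less than $r_0$ is not good with probability at most $|\CC|2^{-r_0}\le1/(2n)$. Conditioning on membership in $\mathcal{P}$ at most doubles this probability.
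\end{proof}

\subsection*{Proof of Theorem~\ref{thm:toclique}}

Both $r_0$ and $\log K$ are $\polylog n$, so $G'$ can be written in space $\polylog n$.

Suppose that the value is $1$ and that $\pi$ is good. We show by induction on $\tau$ that every vertex $v$ of $G_\pi$ over $D_\tau$ has its color in the first $\tau$ blocks. Take $\kappa$ from Lemma~\ref{lem:force}, and a clique vertex $u=\pi(\kappa,i)$ colored from block $\tau$. If the color of $v$ is larger than that of $u$, then some neighbor $v'$ of $v$ has the color of $u$. Since $v$ is not adjacent to $u$, the vertex $v'$ is outside the clique, and hence in $G_\pi$. The coloring is proper, so $v'$ is not adjacent to $u$. As $\pi$ is injective, $\kappa\in\lst(v')$. Thus $v'$ lies over $D_{\tau-1}$, contrary to the induction hypothesis. It follows that all vertices of $G_\pi$ have colors in $[K]$, and Lemma~\ref{lem:good} gives part (i).

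Suppose that the value is $0$, and fix any $\pi\in\mathcal{P}$. The vertices of $G_\pi$ that share the color of a clique vertex $u$ form an independent set. It is empty unless $u=\pi(\kappa,i)$ for some $(\kappa,i)$, and in that case all its vertices have $\kappa$ in their list. By Lemma~\ref{lem:cover}, the fraction of $G_\pi$ with colors in $[K]$ is at most $4R/n^3\le128r_0/n^2\le1/n$. This gives part (ii).

Finally, a vertex outside the clique has degree less than $K+|V|$. A fixed clique vertex $u$ lies in the image of $\CC\times[R]$ under a random polynomial with probability at most $|\CC|R/K\le1/4$. So $u$ is adjacent to all of $G_\pi$ for at least $K^{r_0}/4$ polynomials $\pi\in\mathcal{P}$. Its degree is at least $K^8|V|/4\ge2(K+|V|)$. \qed

\section{A Locally Updatable Proof of the Computation}\label{sec:pcp}

Fix a circuit in the form of Section~\ref{sec:normal}, with $n=2^{m+1}$ wires, and a field $\F$ of size at least $n^{20}$. Set
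\[
\nu:=2m+2,\qquad d:=5m+1.
\]
For each $t\in[n-1]$, we will encode the wires up to $t$ by a polynomial $\Pi_t:\F^\nu\to\F$. A \emph{line} is an affine map $\ell:\F\to\F^\nu$, possibly constant. For $t\in[n-1]$ and a line $\ell$, define
\[
\ans_t(\ell):=\begin{cases}\text{the univariate polynomial }\Pi_{t+1}\circ\ell&\text{if }t<n-1,\\ \text{the output }w_{n-1}&\text{if }t=n-1.\end{cases}
\]

\begin{theorem}\label{thm:decode}
There are polynomials $\Pi_1,\dots,\Pi_{n-1}$ of degree at most $d$, with $\Pi_1=0$, and a randomized procedure $\Decode(t,\ell)$ with oracle access to a function $f:\F^\nu\to\F$, such that:
\begin{enumerate}[label=(\roman*)]
\item it makes $q=O(\log^4n)$ nonadaptive queries, each uniformly distributed in $\F^\nu$, where $q$ depends only on $n$;
\item if $f=\Pi_t$, it always outputs $\ans_t(\ell)$;
\item for every $f$, it \emph{errs}, meaning that it neither rejects nor outputs $\ans_t(\ell)$, with probability at most $n^{-15}$.
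\end{enumerate}
Its coins are a fixed number $O(q\nu)$ of uniform field elements. Given the circuit, it runs in space polynomial in $\log|\F|$.
\end{theorem}

\subsection*{The Polynomials}

We identify integers with their binary expansions, least significant bit last. Wires have $m+1$ bits and gates have $m$ bits, so gate $u$ reads the wires $(u,0)$ and $(u,1)$. For a bit string $b$, let $\chi_b$ be the multilinear polynomial that equals $1$ at $b$ and $0$ at the other Boolean points. For $y\in\F^{m+1}$ and $u\in\F^m$, define
\begin{align*}
\widetilde w_t(y)&:=\sum_{2\le e\le t}w_e\,\chi_e(y),\qquad\qquad W_t(y,u):=\sum_{2\le e\le t}\chi_e(y)\,\chi_{\src(e)}(u),\\
U_{t,m}(y,u)&:=W_t(y,u)\cdot\bigl(1-\widetilde w_t(u,0)\,\widetilde w_t(u,1)\bigr),\\
U_{t,j}(y,u)&:=\sum_{b\in\{0,1\}^{m-j}}U_{t,m}(y,u_1,\dots,u_j,b)\qquad(0\le j<m).
\end{align*}
The polynomial $W_t$ depends only on the wiring, and can be evaluated in small space by summing over $e$. The $U_{t,j}$ are the tables of the sum-check protocol~\cite{LFKN92}. They have degree at most $4m+1$, and the recurrence for $w_e$ gives $U_{t,0}(y,u)=\widetilde w_t(y)$.

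Let $E_0,\dots,E_m$ be the Lagrange polynomials for the points $0,\dots,m\in\F$, and set
\[
\Pi_t(\xi,y,u):=\sum_{j=0}^mE_j(\xi)\,U_{t,j}(y,u).
\]
Then $\Pi_t$ has degree at most $d$, and $\Pi_1=0$. Also $\Pi_t(j,y,u)=U_{t,j}(y,u)$, and in particular $\Pi_t(0,y,\mathbf 0)=\widetilde w_t(y)$.

Below, $u^{j\leftarrow\beta}$ denotes $u$ with its $j$th coordinate replaced by $\beta$.

\begin{lemma}\label{lem:unique}
Let $P$ be a polynomial in $(\xi,y,u)$, and put $w^P(y):=P(0,y,\mathbf 0)$. Then $P=\Pi_t$ if and only if the following polynomial identities hold:
\begin{align}
P(\xi,y,u)&=\textstyle\sum_{j=0}^mE_j(\xi)\,P(j,y,u),\label{eq:id1}\\
P(j-1,y,u)&=P(j,y,u^{j\leftarrow0})+P(j,y,u^{j\leftarrow1})\qquad(j\in[m]),\label{eq:id2}\\
P(m,y,u)&=W_t(y,u)\cdot\bigl(1-w^P(u,0)\,w^P(u,1)\bigr).\label{eq:id3}
\end{align}
\end{lemma}
\begin{proof}
The polynomial $\Pi_t$ satisfies the identities by construction. Conversely, \eqref{eq:id2} and downward induction on $j$ give
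\[
P(j,y,u)=\sum_{b\in\{0,1\}^{m-j}}P(m,y,u_1,\dots,u_j,b).
\]
Taking $j=0$ and using~\eqref{eq:id3}, we get
\[
w^P(y)=\sum_{2\le e\le t}\chi_e(y)\cdot\bigl(1-w^P(2\,\src(e))\,w^P(2\,\src(e)+1)\bigr).
\]
So $w^P$ vanishes at wires $0$ and $1$, and induction on $e$ shows that $w^P(e)=w_e$ for all $e\le t$. The last display now says that $w^P=\widetilde w_t$. Hence $P(m,y,u)=U_{t,m}(y,u)$ by~\eqref{eq:id3}, and then $P(j,y,u)=U_{t,j}(y,u)$ for every $j$. By~\eqref{eq:id1}, $P=\Pi_t$.
\end{proof}

\begin{lemma}\label{lem:update}
One can compute $\ans_t(\ell)$ from $O(m^2)$ values of $\Pi_t$, at points that depend only on $t$, $\ell$, and the wiring.
\end{lemma}
\begin{proof}
For $t=n-1$, the answer is the single value $\widetilde w_t(n-1)$. Otherwise, let $e=t+1$. By interpolation from $\ell(0),\dots,\ell(d)$, it suffices to compute any given value $U_{e,j}(y,u)$ from $O(1)$ values of $\Pi_t$.

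Two values of $\widetilde w_t$ determine $w_e$, and $\widetilde w_e=\widetilde w_t+w_e\chi_e$. So two more values determine the difference $U_{e,m}-U_{t,m}$ at any given point. Consider a point $(y,u')$ with $u'=(u_1,\dots,u_j,b)$ and $b$ Boolean. Unless $b$ consists of the last $m-j$ bits of $\src(e)$ or of $\lfloor e/2\rfloor$, we have
\[
\chi_{\src(e)}(u')=\chi_e(u',0)=\chi_e(u',1)=0,
\]
and the difference vanishes. Thus $U_{e,j}(y,u)$ equals $\Pi_t(j,y,u)$ plus at most two such differences.
\end{proof}

\subsection*{The Decoding Algorithm}

Let $\rho:=20\log n$.

\begin{tbox}
$\Decode(t,\ell)$ with oracle $f$:
\begin{enumerate}
\item Check~\eqref{eq:rs} for $2(d+2)^2\rho$ independent random pairs $p,p'$. Reject if any check fails.
\item Choose a uniform point $(\xi,y,u)$. List the $O(m^2)$ points needed to evaluate \eqref{eq:id1}--\eqref{eq:id3} there and to apply Lemma~\ref{lem:update}.
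\item For each listed point $p$, evaluate the right side of~\eqref{eq:rs} for $\rho$ independent uniform choices of $p'$. Reject unless the results agree, and take the common result as the value at $p$.
\item Reject if these values violate \eqref{eq:id1}--\eqref{eq:id3} at $(\xi,y,u)$. Otherwise, output what Lemma~\ref{lem:update} computes from them.
\end{enumerate}
\end{tbox}

\subsection*{Proof of Theorem~\ref{thm:decode}}

The coins determine all $O(d^3\rho+m^2\rho d)=O(m^4)$ queries, and each query is uniform. We pad with uniform queries and unused coins so that their numbers depend only on $n$. Part (ii) follows from Lemmas~\ref{lem:rs}, \ref{lem:unique}, and~\ref{lem:update}. The procedure stores $\polylog n$ field elements, which gives the space bound.

For part (iii), if $f$ violates~\eqref{eq:rs} with probability more than $1/(2(d+2)^2)$, then it passes Step~1 with probability at most $\exp(-\rho)\le n^{-20}$. Otherwise, $f$ differs from a polynomial $P$ of degree at most $d$ on at most a $1/(d+2)^2$ fraction of the points. Each evaluation in Step~3 then differs from $P(p)$ with probability at most $(d+1)/(d+2)^2\le1/2$. So, except with probability $O(m^2)\cdot2^{-\rho}$, Step~3 either rejects or returns only values of $P$.

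If $P=\Pi_t$, these values give the correct output. If $P\ne\Pi_t$, then $P$ violates one of the identities of Lemma~\ref{lem:unique}. Each has degree at most $3d$, so the violated identity holds at $(\xi,y,u)$ with probability at most $3d/|\F|$. The total error probability is $O(m^2)\cdot n^{-20}\le n^{-15}$. \qed

\section{Main Construction: A Cascade for Every Circuit}\label{sec:cascade}

\begin{theorem}\label{thm:cascade}
Given a circuit with $n$ wires in the form of Section~\ref{sec:normal}, one can construct in space $\polylog n$ a cascade whose value is the output $w_{n-1}$.
\end{theorem}

A \emph{claim} is a pair $(p,a)\in\F^\nu\times\F$. It is \emph{$t$-true} if $\Pi_t(p)=a$. For each $t$, every vertex will carry two sets of random claims. Its \emph{public} claims lie on one line, so a single run of $\Decode$ on the previous polynomial decides all of them. Its \emph{private} claims lie on lines through the queries of its own next run of $\Decode$, where they limit what other vertices can assert. The stages alternate. A \emph{copy stage} passes from the true public claims at time $t$ to the true private claims at time $t$. A \emph{step stage} passes from those to the true public claims at time $t+1$.

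\subsection*{Parameters and Vertices}

Take $q$ from Theorem~\ref{thm:decode}, and recall that it does not depend on the field. Let $L:=n^9$, and choose $\F$ with
\[
n^{10(q+4)}<|\F|\le2n^{10(q+4)}.
\]
Let $\Phi$ be the vector space of all tuples $(\varphi_0,\dots,\varphi_q)$ of univariate polynomials of degree at most $d$ with $\varphi_0(1)=\dots=\varphi_q(1)$. Let $r\ge8$ be the least even integer with $2^r\ge2|\Phi|/\eta$. Finally, let
\[
N_1:=\lfloor\eta|\F|\rfloor,\qquad N_2:=\lceil16r|\F|/L\rceil.
\]
We have $\log|\F|=O(\log^5n)$, $r=O(\log^{10}n)$, and $N_2/N_1\le64r/n^5$. Therefore
\begin{equation}\label{eq:params}
(q+1)\,N_2\cdot\frac{2+2\ln N_1}{N_1}\le\eta.
\end{equation}
In particular $(q+1)N_2\le\eta|\F|$, and we may view $[N_1]$ and $[N_2]$ as subsets of $\F$.

A \emph{label} has the following components:
\begin{itemize}
\item a line $\ell:\F\to\F^\nu$ and an affine function $g:\F\to\F$;
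\item two points $z,p_0\in\F^\nu$ and a sequence $\sigma$ of coins for $\Decode$;
\item a shift $\theta\in\Phi$;
\item two univariate polynomials $h,h'$ of degree less than $r$.
\end{itemize}
The labels form a vector space $\Omega$ over $\F$ of dimension $\polylog n$. The vertex set is $X:=\Omega\times\Omega$. The label of $x=(\omega,\omega')$ at time $t\in[n]$ is $\omega+t\omega'$. For uniform $x$, the labels at two distinct times are independent and uniform, and so are all their components.

When $t\in[n-1]$ and $x$ are understood, we write $\ell,g,z,p_0,\sigma,\theta,h,h'$ for the components of the label of $x$ at time $t$. We write $\ell^+,g^+$ for the line and the affine function of its label at time $t+1$. Let $p_1,\dots,p_q$ be the queries of $\Decode(t,\ell^+)$ with coins $\sigma$. The \emph{probe lines} of $x$ are
\[
\gamma_j(s):=(1-s)\,p_j+s\,z\qquad(0\le j\le q).
\]
Thus $\gamma_j(0)=p_j$ and $\gamma_j(1)=z$. The public and private claims of $x$ at time $t$ are, respectively,
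\begin{align*}
A_t(x)&:=\{(\ell(s),g(s)):s\in[N_1]\},\\
B_t(x)&:=\{b_{j,i}(x):0\le j\le q,\ i\in[N_2]\},\qquad\text{where }b_{j,i}(x):=\bigl(\gamma_j(h(i)),\,h'(i)\bigr).
\end{align*}

\begin{claim}\label{clm:uniform}
For uniform $x$, the $N_1$ public claims are uniform and pairwise independent. Each private claim $b_{j,i}(x)$ is uniform and independent of the sequence of public claims.
\end{claim}
\begin{proof}
The public claims are values of a uniform affine map at distinct points. For the second statement, condition on $\ell,g,\ell^+$, and $h$. Then $p_j$, $z$, and $h'(i)$ are independent and uniform, by Theorem~\ref{thm:decode}(i). The point $(1-s)p_j+sz$ is uniform for every fixed $s$, since $1-s$ and $s$ are not both zero.
\end{proof}

For $t\in[n-1]$, define
\begin{align*}
D_{2t-1}&:=\{x:A_t(x)\text{ contains a $t$-true claim}\},\\
D_{2t}&:=\{x:B_t(x)\text{ contains a $t$-true claim}\}.
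\end{align*}
Let $D_S=D_{2n-1}$ be $X$ if $w_{n-1}=1$, and $\emptyset$ otherwise. A uniform claim is $t$-true with probability $1/|\F|$. So $D_{2t-1}$ and $D_{2t}$ have densities at most $N_1/|\F|\le\eta$ and $(q+1)N_2/|\F|\le\eta$. This proves sparsity.

The first stage is a single graph whose only edges are loops at the vertices outside $D_1$. It can be constructed because $\Pi_1=0$. Vertices of $D_1$ have no neighbors, and no other vertex belongs to an independent set, so forcing and soundness hold.

\subsection*{The Copy Stages}

Fix $t\in[n-1]$.

\begin{tbox}
\textbf{Stage $2t$.} There is a graph $H_{j,i}$ for each $0\le j\le q$ and $i\in[N_2]$. Two vertices $x,y$, equal or not, are adjacent in $H_{j,i}$ if
\[
b_{j,i}(x)\in A_t(y)\qquad\text{and}\qquad b_{j,i}(y)\in A_t(x).
\]
\end{tbox}

\begin{lemma}\label{lem:copy}
Stage $2t$ satisfies forcing and soundness.
\end{lemma}
\begin{proof}
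If $x\in D_{2t}$, then some $b_{j,i}(x)$ is $t$-true. It is a public claim of every neighbor of $x$ in $H_{j,i}$, so all these neighbors lie in $D_{2t-1}$. This proves forcing.

For soundness, fix $j,i$ and an independent set $I$ of $H_{j,i}$. For each claim $b$, let
\[
\mu_b:=\Pr_x[x\in I\mid b_{j,i}(x)=b].
\]
Let $M_b$ be the set of claims that belong to $A_t(x)$ for no $x\in I$ with $b_{j,i}(x)=b$. For any claims $b,b'$, we have $b'\in M_b$ or $b\in M_{b'}$. Otherwise there would be $x,y\in I$ with $b_{j,i}(x)=b\in A_t(y)$ and $b_{j,i}(y)=b'\in A_t(x)$, and these vertices would be adjacent.

Let $0<\lambda\le1$. If $\mu_b\ge\lambda$, then the public claims miss $M_b$ with probability at least $\lambda$, conditioned on $b_{j,i}(x)=b$. By Claim~\ref{clm:uniform} and Lemma~\ref{lem:hit}(i), the density of $M_b$ is then at most $1/(\lambda N_1)$. By Lemma~\ref{lem:pairs}, the set $\{b:\mu_b\ge\lambda\}$ has density at most $2/(\lambda N_1)$. Hence
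\[
\frac{|I|}{|X|}=\mathbb{E}_b[\mu_b]\le\int_0^1\min\Bigl\{1,\frac{2}{\lambda N_1}\Bigr\}\,\mathrm{d}\lambda\le\frac{2+2\ln N_1}{N_1}.
\]
The stage has $(q+1)N_2$ graphs, so~\eqref{eq:params} gives soundness.
\end{proof}

\subsection*{The Step Stages}

Again fix $t\in[n-1]$. In each graph of the next stage, a vertex guesses the restrictions of $\Pi_t$ to its probe lines. Its shift $\theta$ makes the guess uniform within each graph, while over the whole stage it tries every guess.

\begin{tbox}
\textbf{Stage $2t+1$.} There is a graph $H_\psi$ for each $\psi\in\Phi$.
\begin{enumerate}
\item The \emph{guess} of $x$ is $\varphi:=\theta+\psi$. The claims \emph{asserted} by $x$ are
\[
C_\psi(x):=\{(\gamma_j(s),\varphi_j(s)):0\le j\le q,\ s\in\F\}.
\]
\item Run $\Decode(t,\ell^+)$ with coins $\sigma$, answering the $j$th query with $\varphi_j(0)$. For $t<n-1$, call $x$ \emph{eligible} if the output is a polynomial that agrees with $g^+$ at some $s\in[N_1]$. For $t=n-1$, call $x$ eligible if the output is $1$.
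\item Every ineligible vertex has a loop. In addition, two vertices $x,y$, equal or not, are adjacent if
\[
C_\psi(x)\cap B_t(y)\ne\emptyset\qquad\text{and}\qquad C_\psi(y)\cap B_t(x)\ne\emptyset.
\]
\end{enumerate}
\end{tbox}

The definitions of $\ans_t$ and $D_{2t+1}$ give the following.

\begin{claim}\label{clm:eligible}
If the run in item~2 outputs $\ans_t(\ell^+)$, then $x$ is eligible if and only if $x\in D_{2t+1}$.
\end{claim}

\begin{lemma}\label{lem:stepforce}
Stage $2t+1$ satisfies forcing.
\end{lemma}
\begin{proof}
Let $x\in D_{2t+1}$. The polynomials $\Pi_t\circ\gamma_j$ all take the value $\Pi_t(z)$ at $1$, so they form a tuple in $\Phi$. Choose $\psi$ so that this tuple is the guess of $x$. By Theorem~\ref{thm:decode}(ii) and Claim~\ref{clm:eligible}, $x$ is eligible. All claims in $C_\psi(x)$ are $t$-true, and every neighbor of $x$ has one of them as a private claim. So $N_{H_\psi}(x)\subseteq D_{2t}$.
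\end{proof}

We turn to soundness. The \emph{view} of $x$ in $H_\psi$ is the tuple $(\ell^+,z,p_0,\sigma,\varphi)$. It determines the probe lines, the asserted claims, and the run in item~2. A view is \emph{misleading} if this run neither rejects nor outputs $\ans_t(\ell^+)$.

A \emph{table} $J$ assigns to each $p\in\F^\nu$ a set $J(p)\subseteq\F$ of size at most $2L$. It \emph{supports} a view if, for every $0\le j\le q$, we have $\varphi_j(s)\in J(\gamma_j(s))$ for at least half of the $s\in\F$. We first extract a table from any independent set. We then show that a table supports few misleading views.

\begin{lemma}\label{lem:table}
Let $I$ be an independent set of $H_\psi$. Call a view $v$ \emph{heavy} if $\Pr_x[x\in I\mid x\text{ has view }v]>2^{-r}$. Then one table supports all heavy views.
\end{lemma}
\begin{proof}
Call $(h(i),h'(i))$, for $i\in[N_2]$, the \emph{samples} of $x$. Conditioned on the view, they are uniform in $\F^2$ and $r$-wise independent. For a heavy view $v$, let $M_v\subseteq\F^2$ be the set of pairs that are not a sample of any $x\in I$ with view $v$. The samples miss $M_v$ with probability more than $2^{-r}$. By Lemma~\ref{lem:hit}(ii),
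\[
|M_v|<\frac{8r|\F|^2}{N_2}\le\frac{L|\F|}{2}.
\]
Let $M_v(s):=\{a:(s,a)\in M_v\}$, and say that $s$ is \emph{pinned} for $v$ if $|M_v(s)|\le L$. At least half of the $s\in\F$ are pinned for $v$.

Put $a$ in $J(p)$ if there is a \emph{witness} $(v,j,s)$, where $v$ is heavy, $s$ is pinned for $v$, and the probe line and guess of $v$ satisfy $(\gamma_j(s),\varphi_j(s))=(p,a)$. Every heavy view then meets the support condition. It remains to bound $|J(p)|$.

Fix one witness for each element of $J(p)$. Let $a,a'\in J(p)$, equal or not, have witnesses $(v,j,s)$ and $(v',j',s')$. Suppose that $a'\notin M_v(s)$. Then some $x\in I$ with view $v$ has the sample $(s,a')$, and so
\[
(p,a')\in B_t(x),\qquad(p,a)\in C_\psi(x).
\]
If also $a\notin M_{v'}(s')$, then in the same way some $y\in I$ has $(p,a)\in B_t(y)$ and $(p,a')\in C_\psi(y)$. This makes $x$ and $y$ adjacent, which is impossible. Hence $a'\in M_v(s)$ or $a\in M_{v'}(s')$. These sets have size at most $L$, so Lemma~\ref{lem:pairs} gives $|J(p)|\le2L$.
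\end{proof}

\begin{lemma}\label{lem:count}
Fix a table $J$ and a line $\ell^+$. For uniform and independent $z,p_0,\sigma$, the expected number of $\varphi\in\Phi$ for which $(\ell^+,z,p_0,\sigma,\varphi)$ is misleading and supported by $J$ is at most $\eta/2$.
\end{lemma}
\begin{proof}
Let $\Lambda:=8L\le n^{10}$. For $p,z\in\F^\nu$, let $\LL(p,z)$ be the set of univariate polynomials $\phi$ of degree at most $d$ with $\phi(s)\in J((1-s)p+sz)$ for at least half of the $s\in\F$. By Lemma~\ref{lem:johnson}, $|\LL(p,z)|\le\Lambda$, even if $p=z$. The view is supported exactly when $\varphi_j\in\LL(p_j,z)$ for all $j$. Say that $z$ \emph{separates} $p$ if the members of $\LL(p,z)$ take distinct values at $1$.

\begin{claim}\label{clm:separate}
For fixed $p$, a uniform $z$ fails to separate $p$ with probability at most $\Lambda^2d/|\F|$.
\end{claim}
\begin{proof}
We have $z=p$ with probability $1/|\F|$. Otherwise, condition on the one-dimensional space spanned by $z-p$, and fix a generator $p'$ of it. Then $z=p+\beta p'$ with $\beta$ uniform in $\F\setminus\{0\}$. The members of $\LL(p,z)$ are the polynomials $s\mapsto\phi(\beta s)$ with $\phi\in\LL(p,p+p')$, and their values at $1$ are the $\phi(\beta)$. Two distinct polynomials agree at no more than $d$ values of $\beta$. The failure probability is thus at most
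\[
\frac1{|\F|}+\binom{\Lambda}{2}\frac{d}{|\F|-1}\le\frac{\Lambda^2d}{|\F|}.\qedhere
\]
\end{proof}

The point $z$ is independent of $p_0,\dots,p_q$, and there are never more than $\Lambda^{q+1}$ supported guesses. So the outcomes in which $z$ fails to separate some $p_j$ contribute at most
\[
\Lambda^{q+1}\cdot\frac{(q+1)\Lambda^2d}{|\F|}\le\frac{(q+1)d}{n^{10}}\le\frac{\eta}{4}
\]
to the expectation.

For the other outcomes we define oracles, following~\cite{STV01}. For $z\in\F^\nu$ and $a\in\F$, let $f_{z,a}(p):=\phi(0)$ if $\LL(p,z)$ has exactly one member $\phi$ with $\phi(1)=a$, and let $f_{z,a}(p):=0$ otherwise. Also let
\[
Y:=\{\phi(1):\phi\in\LL(p_0,z)\}.
\]
Suppose that $z$ separates all of $p_0,\dots,p_q$, and let $\varphi$ be a supported guess. The common value $a=\varphi_0(1)=\dots=\varphi_q(1)$ lies in $Y$ and determines every $\varphi_j$. Moreover, $\varphi_j(0)=f_{z,a}(p_j)$ for all $j$. The run of $\Decode$ on this guess is therefore its run with oracle $f_{z,a}$. So the number of supported misleading guesses is at most the number of $a\in Y$ for which $\Decode(t,\ell^+)$ errs with oracle $f_{z,a}$ and coins $\sigma$.

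The set $Y$ and the oracles are determined by $z$ and $p_0$, which are independent of $\sigma$. By Theorem~\ref{thm:decode}(iii), the unconditional expectation of the latter number is at most $\Lambda n^{-15}\le\eta/4$. Adding the two contributions proves the lemma.
\end{proof}

\begin{lemma}\label{lem:stepsound}
Stage $2t+1$ satisfies soundness.
\end{lemma}
\begin{proof}
Fix $\psi$ and an independent set $I$ of $H_\psi-D_{2t+1}$. Each $x\in I$ has no loop, so it is eligible. As $x\notin D_{2t+1}$, Claim~\ref{clm:eligible} shows that its view is misleading. By Lemma~\ref{lem:table}, all heavy views are therefore misleading and supported by a single table.

For uniform $x$, the five components of the view are independent and uniform. By Lemma~\ref{lem:count}, the view is heavy with probability at most $\eta/(2|\Phi|)$. The other views contribute at most $2^{-r}\le\eta/(2|\Phi|)$ to the density of $I$. Hence $\alpha(H_\psi-D_{2t+1})\le\eta|X|/|\Phi|$. Summing over $\psi\in\Phi$ proves the lemma.
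\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cascade}}

We have defined $S=2n-1$ stages. Sparsity and the first stage were checked after the definition of the sets $D_\tau$. Lemmas~\ref{lem:copy}, \ref{lem:stepforce}, and~\ref{lem:stepsound} give forcing and soundness for the remaining stages. By the definition of $D_S$, the value is $w_{n-1}$.

Field elements, vertices, and names of graphs all have $\polylog n$ bits. The order of $\F$ can be found by trial division. To decide adjacency, we compute the labels of the two vertices, compute the queries and the output of $\Decode$ from explicit coins and answers, and enumerate their claims one at a time. This takes space $\polylog n$, and it uses only the wiring of the circuit, never the values of its wires. So the whole cascade can be written in space $\polylog n$. \qed

\subsection*{Proofs of Theorems~\ref{thm:lists} and~\ref{thm:clique} and Corollary~\ref{cor:main}}

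Theorem~\ref{thm:lists} follows by composing Theorem~\ref{thm:cascade} with Theorem~\ref{thm:tolists}. Theorem~\ref{thm:clique} follows by composing it with Theorem~\ref{thm:toclique}.

For the corollary, the degree gap in Theorem~\ref{thm:clique} ensures that every largest-log-degree-first order starts with the clique. So, for either problem, any solution to the constructed instance reveals the output of the circuit: count the vertices with a color in $[K]$, leaving out the clique if there is one. The instance has size $2^{\polylog n}$. A polylogarithmic-space algorithm for either problem therefore evaluates circuits in space $\polylog n$, and gives $\Pclass\subseteq\polyL$. This covers $\NC$ algorithms, since uniform circuits of polylogarithmic depth can be evaluated in polylogarithmic space~\cite{Bor77}. Conversely, both problems have deterministic polynomial-time algorithms. If $\Pclass\subseteq\polyL$, then each bit of their output can be computed in polylogarithmic space.

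Finally, the reductions can be carried out by bounded fan-in circuits of depth $\polylog n$~\cite{Bor77}. An $\RNC$ algorithm for either problem would thus give every language in $\Pclass$ bounded-error randomized circuits of polylogarithmic depth. Taking the majority of polynomially many independent runs and fixing the random bits~\cite{Adl78} makes these circuits deterministic, still with polylogarithmic depth. They unfold into formulas of quasi-polynomial size. \qed

\end{document}
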